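# The unforced dyadic model: uniqueness for all finite-energy data at large shell ratio, and non-uniqueness at shell ratio near one

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\lambda>1$, $\beta>0$ and $a\in\ell^2$. We study the Desnyansky–Novikov (Katz–Pavlović) model

$$\dot u_n+\lambda^{2n}u_n-\lambda^{\beta n}u_{n-1}^2+\lambda^{\beta(n+1)}u_nu_{n+1}=0,\qquad u_n(0)=a_n,\quad n\ge1,\quad u_0\equiv0. \tag{1}$$

The value $\beta=5/2$ corresponds to the three-dimensional Navier–Stokes equations. A *Leray–Hopf solution* is a sequence of $C^1$ functions on $[0,\infty)$ satisfying (1) and

$$\|u(t)\|^2+2\int_0^t\sum_n\lambda^{2n}u_n^2\le\|a\|^2\qquad(t\ge0). \tag{2}$$

Such a solution exists for every $a\in\ell^2$ [F, Theorem 2.2].

**Previous results.** Filonov [F] proved uniqueness for $\beta\le2$. For $\beta>2$ he proved it when $a_n=o(\lambda^{(2-\beta)n})$, or more precisely when

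$$\limsup_n\lambda^{(\beta-2)n}|a_n|<\min\{(\lambda^2+\lambda^{\beta-1})^{-1},(\lambda^2+\lambda^{2\beta-4})^{-1}\}.$$

He also proved it when $a_n\ge0$ for all large $n$, building on [BFM1, BMR, BM]. Zhang's recent regularity theorem [Z] concerns non-negative data.

Filonov and Khodunov [FK] obtained non-uniqueness for $\beta>2$ by adding a force. Palasek [P] obtained unforced non-uniqueness for a different system, the Obukhov model, with large $\lambda$. He suggested that a similar theorem should hold for (1). Recent constructions for the Navier–Stokes equations themselves (see [HQSZ]) do not address (1).

To my knowledge, Filonov's criteria are the best known for (1), and no example of Leray–Hopf non-uniqueness was known.

**New results.** From now on $\beta>2$.

**Theorem 1.** *If $\lambda^\beta\ge10^6$, then (1) has exactly one Leray–Hopf solution for every $a\in\ell^2$.*

**Theorem 2.** *Let $\lambda>1$ be arbitrary.*

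*(a) Two Leray–Hopf solutions that agree at a positive time agree at all later times.*

*(b) The Leray–Hopf solution is unique if $a\in\ell^2$ and $\liminf_n\lambda^{(\beta-2)n}a_n\ge-\lambda^{-2}$.*

**Theorem 3.** *Let $2<\beta<3$. For every $\lambda>1$ sufficiently close to $1$ there is $b>0$ such that the datum*
$$a_n=-b\,\lambda^{(2-\beta)n}$$
*has a continuum of Leray–Hopf solutions. On a common interval $[0,t_0]$ they are pairwise distinct and satisfy (2) with equality.*

Theorem 1 removes Filonov's hypothesis on the data whenever $\lambda\ge1000$. In particular, the large-$\lambda$ analogue of Palasek's theorem is false for (1). Theorem 2(b) contains both of Filonov's criteria and places no restriction on the positive part of $a$.

Theorem 3 includes $\beta=5/2$. It shows that $o$ cannot be replaced by $O$ in Filonov's theorem, and that Theorem 1 needs some restriction on the parameters. The constant $10^6$ is not optimized. I do not decide uniqueness for all $\ell^2$ data at intermediate parameters such as $\lambda=2$, $\beta=5/2$.

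Throughout, $L=\lambda^2$ and $\kappa=\lambda^\beta$, so $1<L<\kappa$. Sections 2–3 prove Theorems 1 and 2. Sections 4–6 prove Theorem 3 and can be read independently.

## 2. Estimates for solutions of arbitrary sign

Let $u$ be a Leray–Hopf solution. Write $x^-=\max(-x,0)$ and

$$d_n=L^n+\kappa^{n+1}u_{n+1},\quad D_n=L^n+\kappa^{n+1}|u_{n+1}|,\quad \Pi_n=2\kappa^{n+1}u_n^2u_{n+1},\quad R_m=\sum_{n\ge m}u_n^2 .$$

Then

$$\dot u_n=\kappa^nu_{n-1}^2-d_nu_n,\qquad \tfrac{d}{dt}u_n^2+2L^nu_n^2=\Pi_{n-1}-\Pi_n. \tag{3}$$

By variation of constants, a non-negative component stays non-negative. Equivalently, $u_n(T)<0$ implies $u_n<0$ on $[0,T]$.

**Lemma 1.** *(a) $\int_s^\infty\Pi_n^-\le R_{n+1}(s)$.*

*(b) Suppose $m=1$ or $u_m(T)<0$. Then $e^{2L^mt}R_m(t)$ is non-increasing on $[0,T]$, and*
$$\int_s^TD_nu_n^2\le R_m(s)\qquad(n\ge m,\ 0\le s\le T).$$

*Proof.* By (2) and (3), the limit $F(t)=\lim_n\int_0^t\Pi_n$ exists and is non-negative. Let $s\le t$. If $u_n(s)\ge0$ for infinitely many $n$, then $F(t)\ge F(s)$. Otherwise $u_n<0$ on $[0,s]$ for all large $n$, so $F(s)\le0\le F(t)$. Thus $F$ is non-decreasing, and summing (3) gives

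$$R_m(t)+2\int_s^t\sum_{n\ge m}L^nu_n^2\le R_m(s)+\int_s^t\Pi_{m-1}. \tag{4}$$

Applying (4) with $m=n+1$ on the interval where $u_{n+1}<0$ proves (a).

In case (b), $\Pi_{m-1}\le0$ on $[0,T]$. Hence $R_m$ is non-increasing and $(1+2L^m(t-s))R_m(t)\le R_m(s)$. Subdividing $[s,t]$ gives the exponential decay.

Choose $t_*\in[s,T]$ with $u_{n+1}\le0$ on $(s,t_*)$ and $u_{n+1}\ge0$ on $(t_*,T)$. By (a) and (4),
$$2\int_s^{t_*}D_nu_n^2\le R_{n+1}(s)+R_m(s)-R_m(t_*).$$
Summing (3) from $m$ to $n$ gives $2\int_{t_*}^TD_nu_n^2\le R_m(t_*)$. Add the two bounds. ∎

The next lemma is the key estimate. It is related to the $t^{-2}$ energy decay of positive inviscid solutions in [BFM2].

**Lemma 2.** *There is $M=M(\kappa)$ such that $\kappa^mu_m(T)\ge-M/T$ for all $m\ge1$ and $T>0$. If $\kappa\ge10^6$, one may take $M=16\kappa^{-1/2}$.*

*Proof.* Put $K_0=(1-\kappa^{-1/2})/4$. Choose $B>0$ such that

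$$(1+2\kappa^{-1/2})B^{-1}+B^{-1/2}K_0^{1/4}\le K_0, \tag{5}$$

and set $M=B\kappa^{-1/2}$. For $\kappa\ge10^6$ and $B=16$, the left side of (5) is less than $0.24<K_0$.

We may assume $u_m(T)<0$. We claim that

$$R_m(s)\le r^2,\quad \tau=\frac{M}{\kappa^mr},\quad s+\tau\le T\quad\Longrightarrow\quad R_m(s+\tau)\le r^2/4. \tag{6}$$

If $L^m\tau\ge1$, this follows from the exponential decay. Otherwise, with all integrals taken over $[s,s+\tau]$, put
$$U_j=\Big(\frac1{\tau r^2}\int u_{m+j}^2\Big)^{1/2}\le1\qquad(j\ge0).$$
Integrate the equation for $u_n$ with $n=m+j+1$. Cauchy–Schwarz and Lemma 1(b) give
$$\kappa^n\int u_{n-1}^2\le2r+\int D_n|u_n|\le2r+r\Big(\int D_n\Big)^{1/2}.$$
Also $\int D_n\le\kappa^{j+1}+\kappa^{j+2}MU_{j+2}$. Therefore
$$\kappa^{j+1}MU_j^2\le2+\kappa^{(j+1)/2}+(\kappa^{j+2}MU_{j+2})^{1/2}.$$
Dividing by $B\kappa^{(j+1)/2}$ gives
$$\kappa^{j/2}U_j^2\le(1+2\kappa^{-1/2})B^{-1}+B^{-1/2}(\kappa U_{j+2}^2)^{1/4}.$$

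So $K=\sup_j\kappa^{j/2}U_j^2$ is finite, and $K\le(1+2\kappa^{-1/2})B^{-1}+B^{-1/2}K^{1/4}$. The right side divided by $K$ is strictly decreasing in $K$, so (5) forces $K\le K_0$. Since $R_m$ is non-increasing, $R_m(s+\tau)\le r^2\sum_jU_j^2\le r^2/4$. This proves (6).

Put $r_0=M/(\kappa^mT)$ and choose $N$ with $R_m(0)\le4^Nr_0^2$. Apply (6) successively with $r=2^Nr_0,\dots,2r_0$. The total time used is $\sum_{i=1}^N2^{-i}T<T$. Hence $R_m(T)\le r_0^2$. ∎

For eventually non-negative solutions, the next bound appears with an extra factor $n$ in [F], following [BM]. Our proof modifies the cross term $u_nu_{n+1}$ used in [C].

**Lemma 3.** $\displaystyle\sup_n\kappa^n\int_0^\infty|u_n|^3\le C(\kappa)\|a\|^2$.

*Proof.* Put $E=\|a\|^2$ and $I_n=\kappa^n\int_0^T|u_n|^3$. By Lemma 1, $\int_0^TD_nu_n^2\le E$ for all $n$.

The $C^1$ function $\phi(x,y)=x^2y/\sqrt{x^2+y^2}$, with $\phi(0,0)=0$, has $\phi_y=x^4(x^2+y^2)^{-3/2}$. It satisfies
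$$|\phi|\le x^2,\qquad|\phi_x|\le2|x|,\qquad0\le\phi_y\le|x|,\qquad|x|^3\le x^2|y|+3x^2\phi_y .$$
Integrate the identity
$$\tfrac d{dt}\phi(u_n,u_{n+1})=\phi_x(\kappa^nu_{n-1}^2-d_nu_n)+\phi_y(\kappa^{n+1}u_n^2-d_{n+1}u_{n+1}).$$
This gives $\int\kappa^{n+1}u_n^2\phi_y\le6E+\int D_{n+1}|u_nu_{n+1}|$. Moreover $\int D_{n+1}u_n^2\le\kappa E+\kappa^2I_n+I_{n+2}$. Hence
$$\kappa I_n\le19E+3E^{1/2}(\kappa E+\kappa^2I_n+I_{n+2})^{1/2}.$$
By Young's inequality, $I_n\le C(\kappa)E+\kappa^{-3}I_{n+2}$. Since $I_n\le\kappa^nTE^{3/2}$, iteration gives the claim uniformly in $T$. ∎

## 3. Proofs of Theorems 1 and 2

For Leray–Hopf solutions $u,v$, put $w=u-v$ and $\psi=\sum_n2^{-n}w_n^2$. These weights are due to [BFM1]. Let
$$\gamma_0=\min\Big\{1,\frac{\log2}{2\log\kappa}\Big\}.$$

**Lemma 4.** *Let $\gamma\ge0$, and suppose both solutions satisfy $d_n(t)\ge-\gamma/t$ for all $n$ and $0<t\le T$. Then $t^{-2\gamma}\psi(t)$ is non-increasing on $(0,T]$. If also $u(0)=v(0)$ and $\gamma<\gamma_0$, then $u=v$ on $[0,T]$.*

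*Proof.* Let $\bar d_n$ be the mean of the two coefficients $d_n$. Then
$$\dot w_n=\kappa^n(u_{n-1}+v_{n-1})w_{n-1}-\bar d_nw_n-\tfrac12\kappa^{n+1}(u_n+v_n)w_{n+1}.$$
For the partial sums $\psi_N$ the cross terms telescope:
$$\dot\psi_N=-2\sum_{n\le N}2^{-n}\bar d_nw_n^2-2^{-N}\kappa^{N+1}(u_N+v_N)w_Nw_{N+1}.$$
The first term is at most $2\gamma\psi_N/t$. By Lemma 3, the second is $O(2^{-N})$ in $L^1(0,\infty)$. Multiply by $t^{-2\gamma}$, integrate between two positive times, and let $N\to\infty$. This proves the first claim.

If the data agree, (1) gives $|w_n(t)|\le C\min(1,\kappa^nt)\le C(\kappa^nt)^{\gamma'}$ for $\gamma<\gamma'<\gamma_0$. Since $\kappa^{2\gamma'}<2$, we get $\psi(t)=O(t^{2\gamma'})$. Thus $t^{-2\gamma}\psi\to0$ as $t\to0$, and $\psi\equiv0$. ∎

By Lemma 2, the hypothesis of Lemma 4 always holds with $\gamma=M$. This proves **Theorem 2(a)**.

If $\kappa\ge10^6$, then $M<1$ and $2M\log\kappa=32\kappa^{-1/2}\log\kappa<0.45<\log2$. So $M<\gamma_0$, which proves **Theorem 1**.

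**Proof of Theorem 2(b).** Put $\zeta_n=L^{n-1}\kappa^{-n}$ and $p_n=(u_n+\zeta_n)^-$. Then $p_n\le u_n^-$ and
$$d_n=\kappa^{n+1}(u_{n+1}+\zeta_{n+1})\ge-\kappa^{n+1}p_{n+1}.$$
Consequently
$$\tfrac d{dt}p_n^2=-2\kappa^nu_{n-1}^2p_n-2d_n|u_n|p_n\le-2\kappa^nu_{n-1}^2p_n+2\kappa^{n+1}u_n^2p_{n+1}.$$
Sum over $m\le n\le N$. The remaining positive term is at most $\Pi_N^-$, whose integral is at most $R_{N+1}(0)\to0$. Therefore
$$p_m(t)^2\le\sum_{n\ge m}p_n(0)^2 .$$

The hypothesis says $p_n(0)=o(\zeta_n)$, and $\zeta_n$ decays geometrically. Hence $\sup_tp_n=o(\zeta_n)$, so $d_n\ge-\eta_nL^n$ for all $t$, with $0\le\eta_n\to0$.

If $d_n(t)<0$, then $L^n<\kappa^{n+1}u_{n+1}^-(t)\le M/t$ by Lemma 2. Thus $d_n(t)\ge-\eta_nM/t$ in all cases, and $d_n\ge-\gamma_0/(2t)$ for all large $n$. The remaining finitely many $d_n$ are bounded, so they satisfy this inequality for small $t$. Lemma 4 gives uniqueness for a short time, and part (a) extends it to all times. ∎

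## 4. A self-similar solution with a front

For Theorem 3 we follow the Jia–Šverák strategy [JS], also used in [ABC], and construct an unstable self-similar solution. Our solution has a front moving towards low shells. Informally, a perturbation just ahead of the front gains a factor $e^{1/2}$ and loses a factor $2^{1/2}$ per shell, so it grows because $e>2$.

Fix $2<\beta<3$ and put $h=\log L$, so that $\kappa^2=e^{\beta h}$. We always take $h$ small in terms of $\beta$. In Sections 4–5, constants $C$ depend only on $\beta$, and further dependence is shown by subscripts.

The substitution

$$t=e^{h\tau},\qquad u_n(t)=-\frac{\kappa^{-n}f_n(\tau)}{ht} \tag{7}$$

turns the equations (1) into

$$f_n'=f_nf_{n+1}-\kappa^2f_{n-1}^2+h(1-e^{h(n+\tau)})f_n. \tag{8}$$

We consider (8) for all $n\in\mathbb Z$. As in [DG], self-similar solutions are travelling waves $f_n=\theta(n+\tau)$. With $s=e^{hx}$ and $\theta_\pm(x)=\theta(x\pm1)$, they satisfy

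$$\theta'=\theta\theta_+-\kappa^2\theta_-^2+h(1-s)\theta. \tag{9}$$

A *profile* is a solution of (9) of the form $\theta(x)=se^{-s}W(s)$, where $W\ge0$ is continuous on the compact interval $[0,\infty]$. Define
$$\mathcal E(x)=\tfrac12\theta(x)^2-\kappa^2\int_{x-1}^x\theta^2\theta_+,\qquad \mathcal M(x)=\theta(x)-\kappa^2\int_{x-1}^x\theta^2-\tfrac12\int_x^{x+1}\theta^2 .$$
Direct differentiation gives

$$\mathcal E'=\theta^2\big[h(1-s)-(\kappa^2-1)\theta_+\big],\qquad \mathcal M'=h\theta-G, \tag{10}$$

where
$$G=\tfrac12(\theta-\theta_+)^2+(\kappa^2-1)\theta^2+hs\theta\ \ge\ 2h\theta^2 .$$

**Lemma 5.** *Every profile satisfies $\theta\le C/(1+s)$. Consequently $|\theta'|\le C$, $|\mathcal E'|\le Ch$ and $\mathcal M'\le Ch$.*

*Proof.* Assume $(\kappa^2+\frac12)e^h\le\frac74$. Let $\varphi=e^{-h|x-x_0|}$. Integration by parts and $2\theta\le8+\theta^2/8$ give
$$\int\varphi G\le h\int\varphi(\theta+|\mathcal M|)\le h\int\varphi\big(2\theta+\tfrac74\theta^2\big)\le16+\tfrac{15}{16}\int\varphi G .$$
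All these quantities are finite, hence at most $256$. So $|\mathcal M(x_0)|\le\int|(\varphi\mathcal M)'|\le C$.

In any unit interval $I$, choose $x$ with $\theta(x)^2=\int_I\theta^2$. The definition of $\mathcal M$ gives $\theta(x)\ge-C+\frac12\theta(x)^2$. Thus $\int_I\theta^2\le C$, and the same definition then gives $\theta\le C$ everywhere.

Next use the weight $s$. Since $\mathcal M\le\theta$, splitting at $s=4$ yields
$$\int sG\le2h\int s\theta\le C+\tfrac12h\int s^2\theta\le C+\tfrac12\int sG .$$
Hence $\int_{x-1}^\infty G\le C/s$ and $\mathcal M(x)\le C/s$.

If $\theta(x)>0$, put $z=\min(\theta(x),\frac16)$, and let $x_0\ge x$ be the last point where $\theta=z$. On $[x_0-1,x_0]$ we have $\theta^2\le2z^2+4G$. Evaluating $\mathcal M(x_0)$ gives $z\le C/s(x_0)+3z^2$, so $z\le C/s(x)$. Since $\theta\le C$, the first bound follows. The others follow from (9) and (10). ∎

Take any sequence $h\to0$, any profiles $\theta_h$ and any points $x_h$. By Lemma 5, a subsequence of $\theta_h(x_h+\cdot)$ converges locally uniformly to a bounded solution $\vartheta\ge0$ of
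$$\vartheta'=\vartheta\vartheta_+-\vartheta_-^2 .$$
We call $\vartheta$ a *local limit at $x_h$*. The translates of $\mathcal E,\mathcal M$ converge to the corresponding functionals $\mathcal E_0,\mathcal M_0$ of $\vartheta$, with $\kappa=1$. On a constant function $z$ these take the values
$$\Phi(z)=\tfrac12z^2-z^3,\qquad\Psi(z)=z-\tfrac32z^2 .$$
On $[0,\infty)$, $\Phi$ increases strictly up to its maximum $\Phi(\frac13)=\frac1{54}$ and then decreases strictly. The function $\Psi-3\Phi$ is strictly increasing, since its derivative is $(1-3z)^2$.

**Lemma 6.** *A local limit has limits $\ell=\vartheta(-\infty)$ and $r=\vartheta(+\infty)$, and $\mathcal E_0\equiv\Phi(\ell)=\Phi(r)$. If $\mathcal M_0$ is constant, so is $\vartheta$. Otherwise $r<\frac13<\ell$.*

*Proof.* We have $\mathcal E_0'=0$ and $\mathcal M_0'=-\frac12(\vartheta-\vartheta_+)^2$, with $\mathcal M_0$ bounded. So the Lipschitz function $\vartheta-\vartheta_+$ lies in $L^2$ and tends to zero at $\pm\infty$. Hence $\vartheta'\to0$ and $\Phi(\vartheta)\to\mathcal E_0$ there. The level sets of $\Phi$ are finite, so $\ell$ and $r$ exist.

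If $\mathcal M_0$ is constant, then $\vartheta$ is periodic and has a limit, so it is constant. Otherwise $\Psi(\ell)>\Psi(r)$. Monotonicity of $\Psi-3\Phi$ gives $\ell>r$, and $\Phi(\ell)=\Phi(r)$ then gives $r<\frac13<\ell$. ∎

The next lemma is where $\beta<3$ is used. Put $s_1=\frac12(1-\beta/3)$ and $\alpha=s_1/2$.

**Lemma 7.** *For small $h$, every profile satisfies $\theta<\frac13$ on $\{s\le s_1\}$, and*

$$h\int_{-\infty}^x\theta\le C\min(1,s^\alpha)\qquad(x\in\mathbb R). \tag{11}$$

*Proof.* Suppose the first claim fails along a sequence $h\to0$. Let $x_h$ be the first point where $\theta_h=\frac13$. A local limit at $x_h$ has $\ell\le\frac13$, so it is the constant $\frac13$. Thus $\mathcal E(x_h)\to\frac1{54}$.

Lemma 6 also gives $\limsup_{h\to0}\sup_x\mathcal E\le\frac1{54}$. Hence $\epsilon_h=\sup\mathcal E-\mathcal E(x_h)\to0$. Put $\eta_h=\sqrt{\epsilon_h}+h$. By the mean value theorem, some $y_h\in[x_h,x_h+\eta_h/h]$ satisfies
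$$\mathcal E'(y_h)/h\le\epsilon_h/\eta_h\to0 .$$
Since $|\mathcal E'|\le Ch$, we have $\mathcal E(y_h)\to\frac1{54}$. So every local limit at $y_h$ is also the constant $\frac13$. Then (10) gives
$$\liminf\mathcal E'(y_h)/h\ge\tfrac19(1-s_1-\beta/3)>0,$$
a contradiction.

For $s\le s_1/2$ and small $h$, (10) now gives $\mathcal E'\ge\alpha h\theta^2\ge2\alpha h\mathcal E$. Thus $s^{-2\alpha}\mathcal E$ is non-decreasing there, and
$$\alpha h\int_{-\infty}^x\theta^2\le\mathcal E(x)\le Cs^{2\alpha}.$$
Applying Cauchy–Schwarz on consecutive intervals of length $1/h$ and summing proves (11) for $s\le s_1/2$. Lemma 5 covers larger $s$. ∎

**Lemma 8.** *For every small $h$ there is a profile with $W>0$ on $[0,\infty)$ and $W(\infty)=0$.*

*Proof.* Assume $L<2$. Equation (9) is equivalent to $dW/ds=PW-Q$, where
$$P(s)=h^{-1}Le^{-Ls}W(Ls),\qquad Q(s)=h^{-1}\kappa^2L^{-2}e^{-(2/L-1)s}W(s/L)^2 .$$
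For $c\ge0$ define
$$(\mathcal T_cW)(s)=c\,e^{-\int_s^\infty P}+\int_s^\infty Q(r)\,e^{-\int_s^rP}\,dr .$$
These maps preserve the cone of non-negative functions in $C[0,\infty]$. They are jointly continuous in $(c,W)$. They are compact on bounded sets, where $(\mathcal T_cW)'$ has a uniform exponentially decaying bound. A fixed point gives a profile with $W(\infty)=c$.

We bound the fixed points independently of $c$. By (11),
$$\int_0^\rho e^{-s}W\,ds\le C\min(1,\rho^\alpha),\qquad\int_0^\infty P\le C/h .$$
Since $W'\le PW$, we get $\|W\|_\infty\le C_hW(0)$, and hence $W'\ge-C_hW(0)^2$. If $W(0)>0$, it follows that $W\ge W(0)/2$ on $[0,\rho]$, where $\rho=1/(2C_hW(0))$. Either $\rho>1$, or $1/(4eC_h)\le C\rho^\alpha$. In both cases $\rho$ is bounded below in terms of $h$. So there is $N_h$ with $c\le\|W\|_\infty<N_h$ for all fixed points.

Now use the fixed point index in a cone [A]. For $c>N_h$ there is no fixed point. By homotopy invariance, $\mathcal T_0$ has index $0$ on the ball of radius $N_h$. Since $\|\mathcal T_0W\|_\infty\le C_h\|W\|_\infty^2$, it has index $1$ on a small ball. By additivity, $\mathcal T_0$ has a non-zero fixed point.

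For this fixed point, $W(s_0)>0$ with $s_0>0$ implies $W>0$ on $[0,Ls_0)$. Hence $W>0$ on $[0,\infty)$. ∎

From now on $\theta=\theta_h$ is a profile given by Lemma 8.

**Lemma 9.** *Every sequence $h\to0$ has a subsequence for which there are an integrable function $\Theta\ge0$ and an interval $Y=[X_*-\eta,X_*]$, $\eta>0$, with these properties.*

1. *For almost every $X$, $\theta_h(y_h+\cdot)\to\Theta(X)$ locally uniformly whenever $hy_h\to X$.*
2. *On $Y$, $\Theta$ is $C^1$, $\Theta'>0$, and $\frac25\le\Theta\le\Theta(X_*)=\frac12$.*
3. *The essential supremum of $\Theta$ outside $Y$ is less than $\frac12$.*

*Proof.* **Step 1: a consequence of $W(\infty)=0$.** Put $\delta=1/100$ and $q=\kappa^2\theta_-^2/\theta$. We show that no $x_0$ satisfies

$$\theta\le\delta\ \text{ on }[x_0-1,\infty),\qquad q\le1\ \text{ on }[x_0-1,x_0]. \tag{12}$$

Let $H=\theta e^{2hs}$. From $(\log\theta)'=\theta_+-q+h(1-s)$ and $L<2$ we obtain

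$$q(x)\le\kappa^2H(x-1)\exp\int_{x-1}^xq. \tag{13}$$

Where $hs\ge1$, Lemma 5 gives $\theta\le Ch\le\delta$, and $(\log H)'\le\delta+h-(1-2h)hs<0$. It follows that $H\le e^2\delta$ wherever $\theta\le\delta$.

Suppose (12) holds. Since $\kappa^2e^3\delta<1$, (13) and continuity give $q\le1$ on $[x_0,\infty)$. Then $q(x)\le\kappa^2eH(x-1)$, which is integrable at $+\infty$. But $\frac d{dx}\log W=\theta_+-q$, so $W(\infty)>0$. This is a contradiction.

**Step 2: a jump from $\frac12$ to $0$.** Since $W(0)>0$, we have $q\to0$ at $-\infty$. By Step 1, $\sup\theta>\delta$. Let $x_h$ be the last point where $\theta_h=\delta$, and pass to a local limit $\vartheta$ at $x_h$. Then $\vartheta(0)=\delta$ and $r\le\delta$.

If $r>0$, then $\vartheta_-^2/\vartheta\to r<1$ at $+\infty$. So (12) would hold with $x_0=x_h+R$, for a large fixed $R$ and small $h$. Therefore $r=0$, and Lemma 6 gives $\ell=\frac12$.

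By Lemma 5, $hx_h$ is bounded above. By Lemma 7 and $\ell>\frac13$, it is bounded below. We may assume $hx_h\to X_*$.

**Step 3: the limit on the scale $X=hx$.** The functions $\mathcal E(X/h)$ and $\mathcal M(X/h)$ are uniformly bounded. The first are uniformly Lipschitz, and $\mathcal M(X/h)-CX$ is non-increasing. By the Arzelà–Ascoli and Helly theorems, along a subsequence they converge to functions $\bar{\mathcal E}(X)$ and $\bar{\mathcal M}(X)$.

Let $X$ be a continuity point of $\bar{\mathcal M}$, and let $hy_h\to X$. Every local limit at $y_h$ has $\mathcal M_0\equiv\bar{\mathcal M}(X)$, so it is a constant $\Theta(X)$. This constant satisfies
$$\Phi(\Theta)=\bar{\mathcal E},\qquad\Psi(\Theta)=\bar{\mathcal M},$$
and is unique because $\Psi-3\Phi$ is injective. This proves property 1. Integrability follows from (11) and Fatou's lemma. By (10) and dominated convergence, almost everywhere

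$$\bar{\mathcal E}'=\Theta^2(1-e^X-\beta\Theta),\qquad (e^{-\beta X}\bar{\mathcal E})'=e^{-\beta X}\Theta^2(1-\tfrac\beta2-e^X)\le0. \tag{14}$$

Step 2 gives $\bar{\mathcal E}(X_*)=0$. Since $\Psi(\frac12)=\frac18$, it also gives $\bar{\mathcal M}(X)\ge\frac18-C(X_*-X)$ for $X<X_*$. The zeros of $\Phi$ are $0$ and $\frac12$, and $\Psi(0)=0$. Hence $\Theta(X)\to\frac12$ as $X\uparrow X_*$.

As $\Phi'(\frac12)=-\frac14$, we can invert $\Phi$ near $\frac12$. After modification on a null set, $\Theta$ is therefore continuous on a left neighbourhood of $X_*$. By (14) it is $C^1$ there, with
$$\Theta'(X_*)=e^{X_*}+\tfrac\beta2-1>0 .$$
This proves property 2 for small $\eta$.

Finally, $\Theta\le\delta$ for $X>X_*$, and $\Theta\le\frac13$ for $X<\log s_1$. On $[\log s_1,X_*-\eta]$, (14) and $\bar{\mathcal E}(X_*-\eta)>0$ bound $\Phi(\Theta)$ below by a positive constant. This proves property 3. ∎

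## 5. Linear instability

On $\ell^2(\mathbb Z)$, the linearization of (8) at the travelling wave is $g'=(\mathsf D(\tau)+V(\tau))g$, where
$$(\mathsf Dg)_n=h(1-e^{h(n+\tau)})g_n,$$
$$(Vg)_n=\theta(n+1+\tau)g_n+\theta(n+\tau)g_{n+1}-2\kappa^2\theta(n-1+\tau)g_{n-1}.$$
The diagonal propagator $U_0(\tau,\tau')$ of $\mathsf D$ is strongly continuous and has norm at most $e^{h(\tau-\tau')}$. Since $\|V\|\le C$, iterating Duhamel's formula defines the full propagator $U(\tau,\tau')$, with norm at most $e^{C(\tau-\tau')}$.

Let $(Sg)_n=g_{n-1}$. Then $SU(\tau+1,\tau'+1)=U(\tau,\tau')S$. Put
$$A=SU(1,0),\qquad A_0=SU_0(1,0).$$
Thus $A^m=S^mU(m,0)$ and $\|A_0\|\le e^h\le1.05$. By Duhamel's formula and (11), $A-A_0$ is trace class, with

$$\|A-A_0\|_1\le C\int_0^1\sum_n\theta(n+\tau)\,d\tau\le C/h. \tag{15}$$

**Proposition 10.** *For all small $h$, $A$ has an eigenvalue of modulus greater than $1.1$.*

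*Proof.* Suppose this fails along a sequence $h\to0$, and pass to the subsequence of Lemma 9. We estimate $\operatorname{tr}(A^m-A_0^m)$ in two ways.

**Upper bound.** Consider the perturbation determinant
$$\Delta(z)=\det\big(I-z(A-A_0)(I-zA_0)^{-1}\big),\qquad|z|<1/1.1 .$$
We use three standard facts [GK, Chapter IV]:

- $\Delta$ is analytic and vanishes exactly when $1/z$ is an eigenvalue of $A$.
- $|\det(I+K)|\le e^{\|K\|_1}$ for trace class $K$.
- $\log\Delta(z)=-\sum_{m\ge1}z^m\operatorname{tr}(A^m-A_0^m)/m$ near $0$.

By our assumption, $\log\Delta$ is analytic in the whole disc. By (15), its real part is at most $C/h$. Carathéodory's inequality for Taylor coefficients gives

$$h\,|\operatorname{tr}(A^m-A_0^m)|\le Cm\,(1.1)^m\qquad(m\ge1). \tag{16}$$

**The limit $h\to0$ for fixed $m$.** This is a trace computation of Szegő type. Since $A_0^m$ has zero diagonal,
$$\operatorname{tr}(A^m-A_0^m)=\sum_nU(m,0)_{n-m,n}.$$
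Applying Duhamel's formula to the $n$th basis vector gives
$$|U(m,0)_{n-m,n}|\le C_m\int_{n-1}^{n+m+1}\theta .$$
By Lemma 5 and (11), the terms with $|hn|>R$ contribute at most $C_me^{-\alpha R}/h$.

Now take $n=\lfloor X/h\rfloor$ and translate the indices by $n$. For almost every $X$, Lemma 9 shows that $V(\tau)\to\Theta(X)(I+S^{-1}-2S)$ strongly. Also $U_0\to I$ strongly, and all these operators are uniformly bounded for times in $[0,m]$. We may therefore pass to the limit in the Duhamel series. This gives $U(m,0)_{n-m,n}\to\Gamma_m(\Theta(X))$, where $\Gamma_m(z)$ is the coefficient of $\zeta^m$ in $\exp(mz(1+\zeta-2/\zeta))$. By the generating function of the Bessel functions,
$$\Gamma_m(z)=e^{mz}2^{-m/2}J_m(2\sqrt2\,mz).$$
Dominated convergence and (16) yield

$$|I_m|\le Cm\,(1.1)^m,\qquad\text{where}\quad I_m=\int_{\mathbb R}\Gamma_m(\Theta(X))\,dX. \tag{17}$$

**The limit $m\to\infty$.** Put $\varrho=\sqrt{e/2}>1.16$. We have $|J_m(y)|\le y$ for $y\ge0$, and $\Theta\in L^1$. By property 3, the part of $I_m$ outside $Y$ is $O(m\varrho^me^{-\epsilon m})$ for some $\epsilon>0$.

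On $Y$, substitute $z=\Theta(X)$. Then $dX=\chi(z)\,dz$ with $\chi$ continuous and positive, and $y=2\sqrt2z$ stays in a compact subset of $(1,\infty)$. Uniformly on such sets, Debye's formula (stationary phase in Bessel's integral) states that
$$J_m(my)=\sqrt{\frac2{\pi m}}\,(y^2-1)^{-1/4}\Big[\cos\big(m\xi(y)-\tfrac\pi4\big)+O(1/m)\Big],$$
where $\xi(y)=\sqrt{y^2-1}-\arccos(1/y)$. At the endpoint $z=\frac12$ we have $\xi_0=\xi(\sqrt2)=1-\pi/4$ and $\xi'(\sqrt2)=1/\sqrt2$. Setting $z=\frac12-v/m$ and using dominated convergence, we obtain
$$I_m=\varrho^mm^{-3/2}\big(\operatorname{Re}(c_*e^{im\xi_0})+o(1)\big),$$
where
$$c_*=\sqrt{2/\pi}\;\chi(\tfrac12)\,e^{-i\pi/4}\int_0^\infty e^{-(1+2i)v}\,dv\ne0 .$$
Since $\xi_0\notin\pi\mathbb Z$, the sequence $\operatorname{Re}(c_*e^{im\xi_0})$ does not tend to zero. Thus $\limsup|I_m|^{1/m}=\varrho>1.1$, contradicting (17). ∎

## 6. Proof of Theorem 3

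Fix a small $h$. Constants may now depend on $h$. Let $e^\sigma$ be the spectral radius of $A$, so that $\sigma>\log1.1>h$.

Since $A-A_0$ is compact and $\|A_0\|<e^\sigma$, the Fredholm alternative gives an eigenpair $A\phi=\Lambda\phi$ with $|\Lambda|=e^\sigma$. The values $\Lambda^kS^{-k}\phi$ at times $k\in\mathbb Z$ define a solution of the linearized equation on $\mathbb R$. Its real or imaginary part is a real solution $g$ with

$$\|g(\tau)\|\le Ce^{\sigma\tau},\qquad\limsup_{\tau\to-\infty}e^{-\sigma\tau}\|g(\tau)\|>0. \tag{18}$$

By the spectral radius formula,

$$\|U(\tau,\tau')\|\le Ce^{(\sigma+h/4)(\tau-\tau')}\qquad(\tau\ge\tau'). \tag{19}$$

**An approximate solution supported on $n\ge1$.** In the original variables, the travelling wave is
$$\bar u_n(t)=-h^{-1}\lambda^{(2-\beta)n}e^{-L^nt}W(L^nt),\qquad n\in\mathbb Z .$$
Put $b=W(0)/h>0$ and $a_n=\bar u_n(0)=-b\lambda^{(2-\beta)n}$ for $n\ge1$.

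Fix an integer $N\ge\sigma/h$. Set $\tilde u_n=0$ for $n\le0$ and $\tilde u_n=\bar u_n$ for $n>N$. For small $t$, let $\tilde u_1,\dots,\tilde u_N$ solve the first $N$ equations of (1) with data $a_1,\dots,a_N$.

For $1\le n\le N$, the differences $w_n=\tilde u_n-\bar u_n$ vanish at $t=0$ and satisfy
$$|\dot w_n|\le C(|w_{n-1}|+|w_n|+|w_{n+1}|).$$
Induction on $j$ gives $w_n=O(t^j)$ for $n\ge j$. In particular, $w_N=O(t^N)$.

Let $\tilde f$ correspond to $\tilde u$ under (7), and let $\bar f_n=\theta(n+\tau)$. Write (8) as $f'=\mathsf Df+\mathsf B(f,f)$, where
$$\mathsf B(f,g)_n=\tfrac12(f_ng_{n+1}+g_nf_{n+1})-\kappa^2f_{n-1}g_{n-1}.$$
This bilinear map is bounded on $\ell^2(\mathbb Z)$, and $V=2\mathsf B(\bar f,\cdot)$.

The componentwise residual $\mathcal R=\mathsf D\tilde f+\mathsf B(\tilde f,\tilde f)-\tilde f'$ is supported at $n=N+1$, where it equals $\kappa^2(\bar f_N^2-\tilde f_N^2)$. Using also $\theta(x)\le Ce^{hx}$, we get, as $\tau\to-\infty$,

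$$\|\tilde f-\bar f\|\le Ce^{h\tau},\qquad\|\mathcal R\|\le Ce^{(\sigma+h)\tau}. \tag{20}$$

**Exact solutions.** For $\varepsilon\in[-1,1]$ we seek $f=\tilde f+y$ with $y=\varepsilon g+r$. It suffices to solve
$$r(\tau)=\int_{-\infty}^\tau U(\tau,\tau')\big[2\mathsf B(\tilde f-\bar f,y)+\mathsf B(y,y)+\mathcal R\big](\tau')\,d\tau' .$$
Work in the unit ball of the space of continuous functions $r:(-\infty,\tau_0]\to\ell^2(\mathbb Z)$, with norm $\sup_\tau e^{-(\sigma+h/2)\tau}\|r(\tau)\|$.

By (18), (20) and $\sigma>h$, the bracket is $O(e^{(\sigma+h)\tau'})$. By (19), the right side has norm at most $Ce^{h\tau_0/2}$ and Lipschitz constant at most $Ce^{h\tau_0}$. For $\tau_0$ sufficiently negative, it is a contraction of the ball, uniformly in $\varepsilon$. We obtain componentwise solutions of (8) satisfying

$$f^\varepsilon=\tilde f+\varepsilon g+O(e^{(\sigma+h/2)\tau}). \tag{21}$$

By (18), they are pairwise distinct.

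**The components with $n\le0$ vanish.** Put $z(\tau)=e^{-h\tau}\|(f_n^\varepsilon(\tau))_{n\le0}\|$. By (21), $z(\tau)\to0$ as $\tau\to-\infty$, and $\sup_{n\le1}|f_n^\varepsilon|\le Ce^{h\tau}$. Duhamel's formula with $U_0$, restricted to $n\le0$, gives
$$z(\tau)\le z(\tau')+C\int_{\tau'}^\tau e^{h\rho}z(\rho)\,d\rho .$$
By Gronwall's inequality, $z(\tau)\le Cz(\tau')$ with $C$ independent of $\tau'$. Letting $\tau'\to-\infty$ gives $z\equiv0$.

So (7) produces pairwise distinct solutions $u^\varepsilon$ of the equations (1) on $(0,t_0]$, where $t_0=e^{h\tau_0}$, and they satisfy $u_0^\varepsilon\equiv0$.

**Initial data and energy.** By (21),
$$\|u^\varepsilon(t)-\tilde u(t)\|\le Ct^{\sigma/h-1}\to0\qquad(t\to0).$$
By dominated convergence, $\tilde u(t)\to a$ in $\ell^2$. Hence $u^\varepsilon(t)\to a$ in $\ell^2$, and the equations show that each component is $C^1$ up to $t=0$.

On any interval $[t',t_0]$ with $t'>0$, we have $|u^\varepsilon_n|\le C\kappa^{-n}/t'$. The flux $\kappa^{n+1}(u_n^\varepsilon)^2u^\varepsilon_{n+1}$ therefore tends to zero uniformly there, and the energy equality holds on $[t',t]$ for $t\le t_0$. Letting $t'\to0$ gives equality in (2) on $[0,t_0]$.

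Finally, continue each $u^\varepsilon$ beyond $t_0$ by a Leray–Hopf solution with datum $u^\varepsilon(t_0)$. This gives a continuum of Leray–Hopf solutions with datum $a$. ∎
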